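\documentclass[letterpaper,12pt]{article}
\usepackage{amsmath,amssymb,cite}
\usepackage[margin=1in]{geometry}
\usepackage[title]{appendix}

\newtheorem{Theo}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Cor}{Corollary}
\allowdisplaybreaks

\newcommand{\bH}{\mathbf{H}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\qX}{\bar{\mathbf{X}}}
\newcommand{\qY}{\bar{\mathbf{Y}}}
\newcommand{\qZ}{\bar{\mathbf{Z}}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\DeclareMathOperator{\im}{im}

\title{The Secure Degrees of Freedom Region of MIMO Multiple Access Wiretap Channels with No Eavesdropper CSIT}
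\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the multiple-input multiple-output (MIMO) multiple access wiretap channel under fast fading, when the transmitters know the legitimate receiver's channel but only the distribution of the eavesdropper's channel. For two transmitters and a receiver with $N$ antennas each, and an eavesdropper with $K\le 2N$ antennas, Mukherjee and Ulukus achieved $\frac12(2N-K)$ secure degrees of freedom (s.d.o.f.). They showed that this is optimal when $K\le N$, and optimal among linear schemes when $N<K<2N$. We prove that it is optimal among all codes. More generally, we determine the entire s.d.o.f.\ region for any number of transmitters and helpers, with any number of antennas at each terminal. The region is a polytope that can be computed from the antenna numbers by a finite recursion, and we give closed forms for three families of networks. The converse rests on a formula for the entropy at the eavesdropper as a minimum over data-dependent truncations of the channel inputs.
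\end{abstract}

\section{Introduction}
We study a multiple-input multiple-output (MIMO) multiple access wiretap channel (MAC-WT) with $L$ transmitters. Transmitter $i$ has $M_i$ antennas, the legitimate receiver has $N$, and the eavesdropper has $K$. A transmitter without a message is a helper, so the model includes the wiretap channel with helpers (WTH). The channel gains are independent and identically distributed (i.i.d.) over time, and there is no channel state information at the transmitters (CSIT) about the eavesdropper. We ask for the secure degrees of freedom (s.d.o.f.) region.

Mukherjee and Ulukus \cite{MU} treated the case $L=2$, $M_1=M_2=N$. They gave a scheme with $\frac12(2N-K)$ s.d.o.f.\ and a matching converse for $K\le N$. For $N<K<2N$, their matching converse covers only linear schemes, and their bound for general codes is
\begin{align}
d_s\le \min\left(\frac N2,\frac{2N(2N-K)}{4N-K}\right). \label{eq:old}
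\end{align}
We close this gap: the answer is $\frac12(2N-K)$ throughout. We then go on to determine the whole region for all $L,M_1,\dots,M_L,N$ and $K$.

The main step of the converse is a \emph{truncation lemma}. For any input distribution, we choose a number of low-order bits to delete from the inputs in each slot. The choice depends on the codewords, but is cheap to describe. It has the property that the eavesdropper's entropy equals, to first order, the entropy of the remaining bits plus $K$ bits for every deleted level. Secrecy then forces the remaining bits to be nearly independent of the messages, and forces the deleted levels to carry enough jamming to fill all $K$ antennas. A sum-set inequality converts this jamming into lost dimensions at the legitimate receiver.

The achievable scheme aligns jamming signals at the legitimate receiver. For general antenna numbers, several alignments have to be combined, and time sharing does not suffice because the eavesdropper must be jammed in every slot. We group slots whose channel matrices agree in prescribed blocks, and spread the jamming evenly over each group.

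\emph{Related Work:} Cooperative jamming is due to Tekin and Yener \cite{TY}. For single-antenna terminals, the optimal s.d.o.f.\ of the WTH and the MAC-WT are found in \cite{XU} with eavesdropper CSIT, and in \cite{XUblind,MXU} without it. MIMO results with eavesdropper CSIT appear in \cite{NY,MUfull}. Amir et al.\ \cite{Amir1,Amir2} consider a closely related model with unknown eavesdroppers. They state the two-user sum s.d.o.f.\ formula that follows from Corollary~\ref{cor:two} below, and the bound of Corollary~\ref{cor:large} for equal antenna numbers. Their converse assigns to each transmitter a number of dimensions decodable by the eavesdropper, and takes these numbers to add up to $K$. No such decomposition is derived there for general codes, and the later paper \cite{MU} leaves the case $N<K<2N$ open. Our converse supplies a rigorous form of this dimension count.

Our proofs use several known ideas. Bounding entropy through the probability that two inputs give the same output is the aligned image sets method of Davoodi and Jafar \cite{DJ1,DJ2}, which has been applied to secrecy in \cite{MXU,CJ}. The truncation lemma can be seen as a multi-letter entropy analogue of the dimension profiles of fractal projection theory; see \cite{Fal}. Our sum-set inequality is a quantized relative of an inequality of Anantharam, Jog and Nair \cite{AJN}, and its proof follows the induction on critical subspaces of Bennett, Carbery, Christ and Tao \cite{BCCT}. Grouping slots by channel state is the idea of ergodic interference alignment \cite{NGJV}.

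\section{System Model}
\subsection{Multiple Access Wiretap Channel with Helpers}
Let $M=\sum_{i=1}^L M_i$. The outputs at the legitimate receiver and at the eavesdropper are
\begin{align}
\bY(t)=\sum_{i=1}^L\bH_i(t)\bX_i(t)+\bN_1(t),\qquad
\bZ(t)=\sum_{i=1}^L\bG_i(t)\bX_i(t)+\bN_2(t),
\end{align}
where all quantities are real and the noises are i.i.d.\ standard Gaussian. Write $\bH=[\bH_1,\dots,\bH_L]\in\RR^{N\times M}$ and $\bG=[\bG_1,\dots,\bG_L]\in\RR^{K\times M}$. The sequences $\bH(t)$ and $\bG(t)$ are i.i.d., and are independent of each other and of the noises. Each of $\bH(t)$ and $\bG(t)$ has a probability density with bounded support. This is how we read the continuous distributions of \cite{MU}; the densities need not be bounded.

The messages $W=(W_1,\dots,W_L)$ are independent and uniform, with rates $R_1,\dots,R_L$. Transmitter $i$ forms $\bX_i(t)$ from $W_i$, its private randomness and $\bH(1),\dots,\bH(t)$, subject to $\frac1n\sum_t\EE\|\bX_i(t)\|^2\le P$. A rate tuple is achievable if, as $n\to\infty$, the receiver recovers $W$ from $(\bY^n,\bH^n)$ with vanishing error probability and
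\begin{align}
\frac1n I(W;\bZ^n,\bG^n,\bH^n)\to0 .
\end{align}
The s.d.o.f.\ region $\cD$ is the closure of the set of limits $d_i=\lim_{P\to\infty}R_i/(\frac12\log P)$ of achievable rates, and $d_s=\max_{d\in\cD}\sum_id_i$. A helper has $R_i=0$. Our scheme satisfies $\|\bX_i(t)\|^2\le P$ in every slot, so the results also hold under the per-slot constraint of \cite{MU}. Logarithms are to base $2$.

\subsection{Alignment Patterns}\label{sec:patterns}
A \emph{pattern} of a fixed matrix $\bH$ is a tuple $\cR=(Q_1,\dots,Q_L;B)$ of subspaces $Q_i\subseteq\RR^{M_i}$ and $B\subseteq\RR^N$ such that $\bH_iQ_i\subseteq B$ for all $i$. If transmitter $i$ jams in $Q_i$, then the received jamming lies in $B$. The \emph{type} of $\cR$ is
\begin{align}
(q;b)=(\dim Q_1,\dots,\dim Q_L;\dim B).
\end{align}
Let $\cP(\bH)$ be the convex hull of the types of all patterns of $\bH$. Sums, intersections and inclusions of patterns are taken componentwise.

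\begin{Lem}\label{lem:polytope}
There is a polytope $\cP$, depending only on $(M_1,\dots,M_L;N)$, such that $\cP(\bH)=\cP$ for almost every $\bH$. For every such $\bH$, each vertex of $\cP$ is the type of exactly one pattern. Every face of $\cP$ has a coordinatewise least vertex. Every point of $\cP$ is a convex combination of a chain of vertices $\beta^1\le\dots\le\beta^k$ whose patterns are nested for every such $\bH$.
\end{Lem}
The proof is in Appendix~\ref{app:polytope}. It also shows that $\cP$ is the convex hull of all $\beta\hookrightarrow(M_1,\dots,M_L;N)$, where $\beta\hookrightarrow\alpha$ means that every complex channel matrix with antenna numbers $\alpha$ has a complex pattern of type $\beta$. Patterns are subrepresentations of a star-shaped quiver, so a theorem of Schofield \cite{Sch} computes this relation recursively. Put $\langle(q;b),(q';b')\rangle=\sum_iq_iq_i'+bb'-b'\sum_iq_i$. Then, for integer vectors $0\le\beta\le\alpha$,
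\begin{align}
\beta\hookrightarrow\alpha\quad\Longleftrightarrow\quad\langle\beta',\alpha-\beta\rangle\ge0\ \text{ for all }\beta'\hookrightarrow\beta. \label{eq:schofield}
\end{align}

\section{Main Results}
Our main result is the following description of the s.d.o.f.\ region.

\begin{Theo}\label{theo:main}
If $K\ge M$, then $\cD=\{0\}$. If $K<M$, then $\cD$ is the set of all $d\ge0$ for which some $(q;b)\in\cP$ satisfies
\begin{align}
\sum_{i=1}^Lq_i\ge K,\qquad d_i\le M_i-q_i\ \ (1\le i\le L),\qquad \sum_{i=1}^Ld_i\le N-b. \label{eq:region}
\end{align}
With helpers, the region is the section of $\cD$ in which their coordinates are zero.
\end{Theo}
In words, the jamming must fill the eavesdropper's space, and the messages may use whatever is left at each transmitter and at the receiver. In the three corollaries below we assume $K\le M$.

\begin{Cor}\label{cor:large}
If $M_i\ge N$ for all $i$, then $\cD$ is the set of $d\ge0$ with $\sum_id_i\le\min\left(N,\frac{M-K}{L}\right)$. In particular, for $L=2$ and $M_1=M_2=N$, both the WTH and the MAC-WT have
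\begin{align}
d_s=\tfrac12(2N-K),\qquad 0\le K\le 2N,
\end{align}
with no restriction on the codes.
\end{Cor}
Indeed, every $\bH_i$ is onto in this case, so $\cP$ is given by $0\le b\le N$ and $0\le q_i\le b+M_i-N$. With $D=\sum_id_i$, conditions \eqref{eq:region} imply $D\le N$ and $K\le M-LD$. Conversely, take $b=N-D$ and $q_i=M_i-D$.

Thus the two-slot scheme of \cite{MU} is optimal for every $K$. For example, at $K=3N/2$ the s.d.o.f.\ is $N/4$, whereas \eqref{eq:old} gives $2N/5$.

\begin{Cor}\label{cor:two}
For $L=2$ and any antenna numbers, $\cD$ is the set of $d\ge0$ with $d_i\le M_i$, $d_1+d_2\le N$ and
\begin{align}
\sum_{i=1}^2\max\left\{d_i,\ d_1+d_2-(N-M_i)^+\right\}\le M_1+M_2-K .
\end{align}
In particular, if transmitter $2$ is a helper, the optimal s.d.o.f.\ is
\begin{align}
\min\left\{M_1,\ N,\ M_1+M_2-K,\ \tfrac12\bigl(M_1+\max(M_2,N)-K\bigr)\right\}.
\end{align}
\end{Cor}

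For the last corollary, let $L\ge2$. Define $x_0=0$ and $x_{j+1}=1/(L(1-x_j))$, stopping if the value $1$ is reached, which happens only for $L\le3$. Let $\cX\subseteq[0,\infty]$ be the closed set consisting of $\infty$, all $x_j$, all $1-x_j$, and all $x$ with $Lx(1-x)\ge1$.

\begin{Cor}\label{cor:sym}
Let $M_i=M_0$ for all $i$. Let $x^-$ be the greatest element of $\cX$ that is at most $M_0/N$, and $x^+$ the least element that is at least $M_0/N$. Then
\begin{align}
d_s=\min\left\{LM_0-K,\ \ N-\frac{K}{Lx^+},\ \ \frac{LM_0-K}{Lx^-}\right\},
\end{align}
where the last term is omitted if $x^-=0$.
\end{Cor}
For example, $L\ge N$ single-antenna users have $d_s=N(1-K/L)$. For $N=K=1$ this is the value $(L-1)/L$ of \cite{MXU}. Corollaries~\ref{cor:two} and~\ref{cor:sym} are derived in Appendix~\ref{app:cor}.

\section{Proof of Theorem \ref{theo:main}}
We give the achievable scheme first and then the converse. The two parts can be read independently.

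\subsection{Achievable Scheme}
For a pattern $\cR$ and a set $S$ of transmitters, the channel induces a linear map
\begin{align}
\Phi_S(\cR):\ \bigoplus_{i\in S}\RR^{M_i}/Q_i\longrightarrow\RR^N/B .
\end{align}
Its rank $\rho_S(\cR)$ is the number of jamming-free receive dimensions that $S$ can reach. For a finite set $\Gamma$ of slots, $\bH^\Gamma$ and $\bG^\Gamma$ denote the block diagonal channel matrices over $\Gamma$. Patterns and the maps $\Phi_S$ are defined for $\bH^\Gamma$ in the same way. We need three lemmas, which are proved in Appendices~\ref{app:coding}--\ref{app:coord}. The first allows the channel matrices within a block to be coupled arbitrarily.

\begin{Lem}\label{lem:coding}
Let $(\bH(\gamma))_{\gamma\in\Gamma}$ be random matrices, each having the fading distribution, with any joint distribution. Let $\cR=(Q_1,\dots,Q_L;B)$ be a random pattern of $\bH^\Gamma$. Suppose that
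\begin{enumerate}
\item[(i)] almost surely, $\bG^\Gamma$ maps $\bigoplus_iQ_i$ onto $\RR^{K|\Gamma|}$ for almost every $(\bG(\gamma))_{\gamma\in\Gamma}$;
\item[(ii)] $\EE\rho_S(\cR)\ge|\Gamma|\sum_{i\in S}d_i$ for all $S$.
\end{enumerate}
Then $d$ is achievable, and the transmitters with $d_i=0$ need only send jamming.
\end{Lem}

\begin{Lem}\label{lem:rank}
Let $\Gamma$ be a finite abelian group, and let $V\subseteq\RR^\Gamma\otimes\RR^\mu$ be a subspace invariant under the translations of $\Gamma$. For almost every family $(\mathbf F(\gamma))_{\gamma\in\Gamma}$ of $\kappa\times\mu$ matrices, the map $v\mapsto(\mathbf F(\gamma)v(\gamma))_{\gamma\in\Gamma}$ has rank $\min(\dim V,\kappa|\Gamma|)$ on $V$.
\end{Lem}

Given a chain $\beta^1\le\dots\le\beta^k$ as in Lemma~\ref{lem:polytope}, let $\cR^u$ be the tuple of type $\beta^u$ in which each subspace is spanned by the first coordinate vectors. Let $\mathcal H$ be the linear space of block triangular channel matrices for which $\cR^1,\dots,\cR^k$ are all patterns.

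\begin{Lem}\label{lem:coord}
There is a random tuple $(\bT_0,\dots,\bT_L,\tilde\bH)$, having a density on the product of $L+1$ spaces of invertible matrices and $\mathcal H$, such that $(\bT_0\tilde\bH_i\bT_i^{-1})_{i=1}^L$ has the fading distribution. Moreover, for almost every $\tilde\bH\in\mathcal H$, all the maps $\Phi_S(\cR^u)$ have full rank.
\end{Lem}

Now fix $(q;b)\in\cP$ and $d\ge0$ satisfying \eqref{eq:region}. These conditions define a rational polytope and $\cD$ is closed, so we may assume that $(q;b)$ and $d$ are rational. Choose a chain for $(q;b)$ by Lemma~\ref{lem:polytope}. Until the last step we work with matrices $\tilde\bH\in\mathcal H$.

\subsubsection{Decomposition into Elementary Points}
Consider the polytope of pairs $(p,e)$, where $p$ is a probability vector on the chain and, with $(q(p);b(p))=\sum_up_u\beta^u$,
\begin{align}
0\le e_i\le M_i-q_i(p),\qquad \sum_ie_i\le N-b(p). \label{eq:aux}
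\end{align}
The point $(q;b)$ and the target $d$ give a rational point of this polytope. Write it as a convex combination of vertices $(p^j,e^j)$, $1\le j\le J$, with rational weights $\lambda_j$.

For $\beta=(q';b')$, let $\Delta_S(\beta)=\sum_{i\in S}(M_i-q_i')-(N-b')$. This is the dimension of the domain of $\Phi_S$ minus that of its target. Every vertex $(p,e)$ is of one of two kinds.
\begin{enumerate}
\item[(I)] $p$ is concentrated on one element of the chain.
\item[(II)] $p$ has weights $1-s$ and $s$ on two elements $\beta^-\le\beta^+$, with $0<s<1$. For some $S$, we have $e_i=M_i-q_i(p)$ for $i\in S$ and $e_i=0$ otherwise. Furthermore,
\begin{align}
\Delta_S(\beta^-)<0<\Delta_S(\beta^+),\qquad (1-s)\Delta_S(\beta^-)+s\Delta_S(\beta^+)=0. \label{eq:cross}
\end{align}
\end{enumerate}
To see this, let $r$ be the number of indices with $0<e_i<M_i-q_i(p)$. Perturb these $e_i$ freely, perturb $p$ within its support, and keep every other $e_i$ at the bound that it attains. These perturbations have dimension $|\mathrm{supp}\,p|-1+r$, and only the last constraint in \eqref{eq:aux} can obstruct them. At a vertex this dimension is therefore at most one. If $p$ is not a point mass, then its support has size two, $r=0$, and the last constraint is tight and is not preserved by the perturbation. This gives (II), except for the order of the two opposite signs. If $\Delta_S(\beta^-)$ were positive, then $\Phi_S(\cR^-)$ would be onto by Lemma~\ref{lem:coord}. Then $\Phi_S(\cR^+)$ would be onto as well, contradicting $\Delta_S(\beta^+)<0$.

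Choose $m$ so that all the numbers $m\lambda_j$, and $ms$ for all the vertices of kind (II), are even integers. Then $m$ is even. By the real Fourier basis, $\RR^m=\RR^{\ZZ_m}$ is a direct sum of two-dimensional translation invariant subspaces.

\subsubsection{Patterns on a Line of $m$ Slots}
For each vertex $(p,e)$ we construct a translation invariant pattern on the slots $\ZZ_m$. Its type will be $m(q(p);b(p))$, and almost surely it will satisfy
\begin{align}
\rho_{S'}\ge m\sum_{i\in S'}e_i\quad\text{for all }S'. \label{eq:line}
\end{align}
Certain entries of $\tilde\bH$ will be \emph{tied}, meaning that they are the same in all $m$ slots. We assume that the tied entries and the untied entries of all the slots are independent and have densities.

For kind (I), tie nothing and use the pattern $\cR^u$ in every slot. Then \eqref{eq:line} follows from \eqref{eq:aux} and the full rank statement of Lemma~\ref{lem:coord}.

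For kind (II), tie the entries of the diagonal blocks $Q_i^+/Q_i^-\to B^+/B^-$ of all the $\tilde\bH_i$. Choose a translation invariant $V\subseteq\RR^m$ of dimension $sm$, and take
\begin{align}
\RR^m\otimes\cR^-+V\otimes\cR^+ .
\end{align}
This is a pattern because the tied blocks do not depend on the slot, and it has the required type. By \eqref{eq:cross}, its map $\Phi_S$ is square. We show that this map is injective, which implies \eqref{eq:line}.

In slot $t$, write
\begin{align}
\Phi_S(\cR^-)=\begin{bmatrix}\mathbf D&\mathbf E(t)\\ \mathbf 0&\mathbf C(t)\end{bmatrix},\qquad \mathbf C(t)=\Phi_S(\cR^+),
\end{align}
where $\mathbf D$ consists of tied entries. By \eqref{eq:cross} and Lemma~\ref{lem:coord}, $\mathbf D$ is injective and $\mathbf C(t)$ is onto. The kernel of $\mathbf C(t)$ has dimension $\kappa=\Delta_S(\beta^+)$. The cokernel of $\mathbf D$ has dimension $\mu=\Delta_S(\beta^+)-\Delta_S(\beta^-)$, and $(1-s)\mu=\kappa$. Let $\mathbf F(t)$ be the $\mu\times\kappa$ matrix of the map that $\mathbf E(t)$ induces from this kernel to this cokernel. The entries of $\mathbf E(t)$ are untied, and are unconstrained in $\mathcal H$. Hence, given $\mathbf D$ and all the $\mathbf C(t)$, the matrices $\mathbf F(t)$ have a joint density.

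An element of the kernel of $\Phi_S$ is represented by vectors $(v(t),w(t))_t$ such that
\begin{align}
\mathbf C(t)w(t)=0,\qquad \bigl(\mathbf Dv(t)+\mathbf E(t)w(t)\bigr)_t\in V\otimes(B^+/B^-).
\end{align}
Passing to the cokernel of $\mathbf D$ gives $(\mathbf F(t)w(t))_t\in V\otimes\RR^\mu$. Thus $w$ is orthogonal to the image of $V^\perp\otimes\RR^\mu$ under the matrices $\mathbf F(t)^T$. The space $V^\perp\otimes\RR^\mu$ is translation invariant and has dimension $m\kappa$, so by Lemma~\ref{lem:rank} its image is almost surely all of $\RR^{m\kappa}$. Hence $w=0$. Since $\mathbf D$ is injective, $v\in V\otimes\bigoplus_{i\in S}Q_i^+/Q_i^-$, which represents zero.

\subsubsection{Combining the Patterns}
Fix $\epsilon>0$. Approximate the distribution of $(\bT_0,\dots,\bT_L,\tilde\bH)$, to within $\epsilon$ in total variation, by a finite mixture of uniform distributions on boxes. Draw a box from this mixture.

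Index the slots by $(t_0,\dots,t_J)\in\Gamma=\ZZ_m^{J+1}$. Draw each scalar coordinate of $(\bT_0,\dots,\bT_L,\tilde\bH)$ uniformly from its side of the box, independently of the other coordinates, once for each value of the tuple
\begin{align}
(t_j:\ 1\le j\le J,\ \text{vertex $j$ does not tie this coordinate}).
\end{align}
Every slot then has the mixture distribution, and the channel does not depend on $t_0$. Given the box, every line parallel to axis $j\ge1$ satisfies the assumption made above for vertex $j$.

Let $\cR^{(j)}$ be the pattern on $\ZZ_m^J$ obtained by placing the pattern of vertex $j$ on every line parallel to axis $j$. Along axis $0$, decompose $\RR^m=\bigoplus_j\Lambda_j$ into translation invariant subspaces with $\dim\Lambda_j=m\lambda_j$, and set
\begin{align}
\cR=\bigoplus_{j=1}^J\Lambda_j\otimes\cR^{(j)} .
\end{align}
Since the channel does not depend on $t_0$, this is a pattern, and types and ranks add over the summands. So $\cR$ has type $|\Gamma|(q;b)$, and $\rho_S(\cR)\ge|\Gamma|\sum_{i\in S}d_i$ for all $S$. Its total jamming space is translation invariant and has dimension $|\Gamma|\sum_iq_i\ge K|\Gamma|$. Lemma~\ref{lem:rank} therefore gives condition (i) of Lemma~\ref{lem:coding}. These properties are preserved when we return to the original coordinates by applying the matrices $\bT_i$ in each slot.

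Finally, we correct the distribution. Couple the channel matrix of each slot with a matrix that has exactly the fading distribution and differs from it with probability at most $\epsilon$. Add to $B$ all the receive coordinates of the slots where the two differ. This gives a pattern of the corrected channel with the same $Q_i$, and each $\EE\rho_S$ decreases by at most $\epsilon N|\Gamma|$. By Lemma~\ref{lem:coding}, the tuple $((d_i-\epsilon N)^+)_i$ is achievable. Letting $\epsilon\to0$ proves achievability.

\subsection{Converse}
The converse holds even if the transmitters know $\Omega=\bH^n$ in advance. Let $\ell=\lceil\frac12\log P\rceil$ and define, with floors taken coordinatewise,
\begin{align}
\qX(t)=\lfloor\bX(t)\rfloor,\qquad \qY(t)=\lfloor\bH(t)\qX(t)\rfloor,\qquad \qZ(t)=\lfloor\bG(t)\qX(t)\rfloor .
\end{align}
A barred symbol without a time index denotes the whole sequence, and the subscript $-i$ denotes all transmitters other than $i$. For $x\in(\ZZ^M)^n$ and $a\in\{0,\dots,\ell\}^n$, put
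\begin{align}
x^{[a]}=\bigl(\lfloor2^{-a(t)}x(t)\rfloor\bigr)_{t=1}^n,\qquad |a|=\sum_ta(t).
\end{align}
Thus $x^{[a]}$ is obtained by deleting the $a(t)$ lowest bits of every input in slot $t$. The two lemmas below are proved in Appendices~\ref{app:trunc} and~\ref{app:sumset}.

\begin{Lem}[Truncation lemma]\label{lem:trunc}
Suppose that $(\qX,\Omega)$ is independent of $\bG^n$ and that $\EE\|\qX\|^2\le2n(LP+M)$. There is a function $A$ of $(\qX,\Omega)$, with values in $\{0,\dots,\ell\}^n$, such that $U=(A,\qX^{[A]})$ and $T=\EE|A|$ satisfy
\begin{align}
H(\qZ|\bG^n,\Omega)\ge H(U|\Omega)+KT-n\,o(\log P).
\end{align}
The term $o(\log P)$ is uniform in $n$ and in the distribution of $(\qX,\Omega)$.
\end{Lem}
For every choice of $A$, we also have $H(\qZ|\bG^n,\Omega)\le H(U|\Omega)+KT+O(n)$, because $U$ confines $\qX(t)$ to a cube of side $2^{A(t)}$. So, to first order, the eavesdropper's entropy is the minimum of $H(U|\Omega)+KT$ over all $A$.

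For $c\in\RR^L$, let $\phi_{\bH}(c)=\max_{(q;b)\in\cP(\bH)}\left(\sum_ic_iq_i-b\right)$, and define $\phi(c)$ in the same way from $\cP$.

\begin{Lem}[Sum-set inequality]\label{lem:sumset}
For every fixed $\bH$ there is a finite $C(\bH)\ge0$ with the following property. If $a\ge0$, $c\in[0,1]^L$, and $\bX=(\bX_1,\dots,\bX_L)$ is any random vector taking values in a cube of side $2^a$, then
\begin{align}
\sum_ic_iH\bigl(\lfloor\bX_i\rfloor\,\big|\,\lfloor\bX_{-i}\rfloor\bigr)\le H(\lfloor\bH\bX\rfloor)+a\,\phi_{\bH}(c)+C(\bH).
\end{align}
\end{Lem}

Consider a sequence of reliable and secure codes. From now on, all information quantities are conditioned on $\Omega$, and those involving the eavesdropper's output are also conditioned on $\bG^n$. We write $\lesssim$ for an inequality that holds up to $n\,o(\log P)+o(n)$. Here the first term is uniform in the code, and the second is for fixed $P$. Constants in $O(n)$ do not depend on $P$.

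\subsubsection{Consequences of Secrecy}
The vector $\mathbf e=\bY^n-\qY$ is the sum of $\bN_1^n$ and a function of $(\bX^n,\Omega)$ with bounded coordinates. Hence $I(W;\mathbf e|\qY)\le h(\mathbf e)-h(\bN_1^n)=O(n)$, and Fano's inequality gives
\begin{align}
H(W|\qY)\le H(W|\bY^n)+I(W;\mathbf e|\qY)\lesssim0. \label{eq:rel}
\end{align}
The integer vector $\qZ-\lfloor\bZ^n\rfloor$ has second moment $O(n)$, and therefore entropy $O(n)$. So
\begin{align}
I(W;\qZ)\le I(W;\bZ^n)+H(\qZ|\bZ^n)\lesssim0. \label{eq:sec}
\end{align}
Take $A$, $U$ and $T$ from Lemma~\ref{lem:trunc}. By that lemma and \eqref{eq:sec},
\begin{align}
H(U)+KT\lesssim H(\qZ)\lesssim H(\qZ|W)\le H(U|W)+H(\qZ|U,W).
\end{align}
The last term is at most $KT+O(n)$, and it is also at most $H(\qX|U,W)$. These two bounds give, respectively,
\begin{align}
I(W;U)\lesssim0,\qquad KT\lesssim H(\qX|U,W). \label{eq:key}
\end{align}
Define
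\begin{align}
\mathsf q_i=H(\qX_i|\qX_{-i},U,W),\qquad \mathsf b=H(\qY|U,W).
\end{align}
The inputs are independent given $W$. Given $A$, the variable $U$ consists of a function of $\qX_i$ and a function of $\qX_{-i}$. Therefore,
\begin{align}
I(\qX_i;\qX_{-i}|U,W)\le I(\qX_i;\qX_{-i}|A,W)\le H(A)\le n\log(\ell+1).
\end{align}
Together with \eqref{eq:key}, this yields
\begin{align}
KT\lesssim\sum_iH(\qX_i|U,W)\lesssim\sum_i\mathsf q_i. \label{eq:c1}
\end{align}

\subsubsection{Bounds on the Rates}
By independence of the transmitters and \eqref{eq:rel}, we have $H(W_i|\qX_i)=H(W_i|\qX)\le H(W|\qY)\lesssim0$. Using $I(W;U)\lesssim0$, we obtain
\begin{align}
nR_i&\lesssim I(W_i;\qX_i|U)\le H(\qX_i|U)-\mathsf q_i\le M_iT-\mathsf q_i, \label{eq:c2}\\
n\sum_iR_i&\lesssim I(W;\qY|U)=H(\qY|U)-\mathsf b\lesssim NT-\mathsf b. \label{eq:c3}
\end{align}
Next, apply Lemma~\ref{lem:sumset} in slot $t$, conditionally on $(\qX^{t-1},U,W,\Omega)$, with $a=A(t)$. Its left side is at most $M\ell$, so its constant can be replaced by $\min(C(\bH(t)),M\ell)$. For integer inputs and integer $a$, the best constant is measurable in $\bH$, being a supremum over countably many rational distributions and rational $c$. By dominated convergence, $\EE\min(C(\bH(t)),M\ell)=o(\ell)$. Thus, for $c\in[0,1]^L$,
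\begin{align}
\sum_ic_i\mathsf q_i&\le\sum_t\sum_ic_iH(\qX_i(t)|\qX_{-i}(t),\qX^{t-1},U,W)\nonumber\\
&\lesssim\sum_tH(\qY(t)|\qX^{t-1},U,W)+T\phi(c)\ \le\ \mathsf b+T\phi(c), \label{eq:c4}
\end{align}
where the last step uses that $\qY^{t-1}$ is a function of $(\qX^{t-1},\Omega)$.

In the setting of \cite{MU}, the proof can be finished at once. There, $\phi(c)=0$ when $c$ is a coordinate vector, so $\mathsf q_i\lesssim\mathsf b$ for $i=1,2$. Then \eqref{eq:c1} gives $KT/2\lesssim\mathsf b$, and \eqref{eq:c3} gives $n(R_1+R_2)\lesssim(N-K/2)T\le(N-K/2)n\ell$.

\subsubsection{Passing to the Limit}
In general, divide by $n\ell$, and let $n\to\infty$ and then $P\to\infty$ along subsequences on which the normalized quantities converge. Let $\tau\in[0,1]$ be the limit of $T/(n\ell)$. If $\tau=0$, then $d=0$ by \eqref{eq:c2}. Otherwise, let $q_i$ and $b$ be the limits of $\mathsf q_i/T$ and $\mathsf b/T$. Then $0\le q_i\le M_i$ and $0\le b\le N$, and \eqref{eq:c1}--\eqref{eq:c4} become
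\begin{align}
\sum_iq_i\ge K,\quad d_i\le\tau(M_i-q_i),\quad\sum_id_i\le\tau(N-b),\quad\sum_ic_iq_i-b\le\phi(c). \label{eq:limit}
\end{align}
If $K\ge M$, the first two inequalities give $d=0$.

Suppose that $K<M$. The last inequality in \eqref{eq:limit} extends from $c\in[0,1]^L$ to all $c\ge0$. Indeed, when $c_i\ge1$ the maximum defining $\phi$ is attained with $Q_i=\RR^{M_i}$, so $\phi$ grows with slope $M_i\ge q_i$ in $c_i$ beyond $1$. By the separating hyperplane theorem, there is $(q';b')\in\cP$ with $q'\ge q$ and $b'\le b$. Replacing any $Q_i$ by zero preserves a pattern, so convexity gives $(q;b')\in\cP$. Since $\tau\le1$, this point satisfies \eqref{eq:region}. This completes the converse.

\section{Conclusions}
We determined the s.d.o.f.\ region of the fast fading MIMO MAC-WT with no eavesdropper CSIT, for all numbers of users, helpers and antennas. In the two-transmitter setting of \cite{MU}, nonlinear codes cannot improve on $\frac12(2N-K)$. The reason is that any secure code, once a suitable truncation of its inputs is revealed, obeys the same dimension count as a linear scheme. Our general scheme uses the time variation of the legitimate channel, and we have not determined the region when that channel is constant.

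\begin{appendices}
\section{Proof of Lemma \ref{lem:polytope}}\label{app:polytope}
The following argument applies over both $\RR$ and $\mathbb C$. The types of $\cR\cap\cR'$ and $\cR+\cR'$ have the same sum as those of $\cR$ and $\cR'$. So, if the latter two lie in a face $\mathcal F$ of $\cP(\bH)$, then so do the former two. When $\mathcal F$ is a vertex, this forces $\cR=\cR'$. In general, the intersection of all patterns with types in $\mathcal F$ is a finite intersection, so its type $\beta_{\mathcal F}$ lies in $\mathcal F$. This type is the coordinatewise least point of $\mathcal F$, and hence a vertex.

Let $x\in\mathcal F$ with $x\ne\beta_{\mathcal F}$. The ray from $\beta_{\mathcal F}$ through $x$ leaves $\mathcal F$ at a point of a proper face. By induction on the dimension, that point is a convex combination of a chain of vertices of that face. Their patterns all contain the pattern of $\beta_{\mathcal F}$, which gives a chain for $x$. The chain depends only on $x$ and the polytope.

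For real $\bH$, the unique complex pattern at a vertex of the complex polytope is invariant under conjugation, so it is the complexification of a real pattern. Hence the real and complex polytopes agree. Finally, since Grassmannians are projective, the complex matrices that have a pattern of a given type form a Zariski closed set. Either this set is everything, or its real points have measure zero. There are finitely many types, so $\cP(\bH)$ is almost everywhere the convex hull of the types $\beta\hookrightarrow(M_1,\dots,M_L;N)$.

\section{Proof of Lemma \ref{lem:coding}}\label{app:coding}
Let $g=|\Gamma|$. Denote the given random matrices by $\bH_\circ(\gamma)$, and let $\Xi$ consist of these matrices and the pattern. For fixed $P$, partition the support of the fading distribution into finitely many cells of diameter at most $P^{-1/2}$.

\emph{A virtual channel.} In one use of the virtual channel, $\Xi$ is drawn and revealed to everyone. The $g$ actual matrices $\bH(\gamma)$ are drawn independently, each from the fading distribution conditioned on the cell of $\bH_\circ(\gamma)$. The matrices $\bG(\gamma)$ are i.i.d.\ as usual. Transmitter $i$ sends $\bV_i+\Pi_i\mathbf J_i$, where $\Pi_i$ is the orthogonal projection onto $Q_i$. The vectors $\bV_i$ and $\mathbf J_i$ are independent and uniform on $[-\sigma,\sigma]^{gM_i}$, with $\sigma^2=P/(4gM)$. If $d_i=0$, we set $\bV_i=0$ instead. The input has squared norm at most $P$.

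The vector $(\bH^\Gamma-\bH_\circ^\Gamma)\bX$ is bounded uniformly in $P$. Projecting $\bY$ onto $B^\perp$ therefore gives the projection of $\bH_\circ^\Gamma\bV$, plus an error with bounded second moment. Let $S$ be a set of transmitters with $d_i>0$. For a fixed value of $\Xi$, the contribution of $\bV_S$ to this projection spans $\rho_S$ dimensions, and its differential entropy there is $\rho_S\log\sigma$ plus a finite constant. Subtracting the entropy of the error and using Fatou's lemma and (ii), we get
\begin{align}
I(\bV_S;\bY|\bV_{S^c},\Xi)\ge\Bigl(g\sum_{i\in S}d_i-o(1)\Bigr)\tfrac12\log P. \label{eq:bob}
\end{align}
For fixed $(\Xi,\bG^\Gamma)$, we have $h(\bZ)\le gK\log\sigma+O(1)$ uniformly. By (i), almost surely $h(\bZ|\bV)$ is at least $gK\log\sigma$ plus a finite constant independent of $P$. It is also at least the entropy of the noise. Dominated convergence gives
\begin{align}
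I(\bV;\bZ|\bG^\Gamma,\bH^\Gamma,\Xi)=o(\log P). \label{eq:eve}
\end{align}

Fix a small $\eta>0$, and take $P$ large. Over $n'$ uses of the virtual channel, let each transmitter with $d_i>0$ use an i.i.d.\ random codebook for $\bV_i$. Its message rate is $g(d_i-2\eta)\frac12\log P$ and its randomization rate is $g\eta\frac12\log P$. By \eqref{eq:bob} and the multiple access coding theorem, the receiver decodes reliably.

By \eqref{eq:eve}, the randomization rate exceeds the mutual information between $\bV_i$ and the eavesdropper's view together with $\bV_{-i}$. Averaged over their codebooks, the other codewords are i.i.d. The usual single-user wiretap analysis \cite{CK} thus shows that the leakage of $W_i$ is $o(n')$ on average over the codebooks, even if the other codewords are revealed. By the chain rule, the same holds for the joint leakage of $W$.

\emph{Causal implementation.} Draw $\Xi_1,\dots,\Xi_{n'}$ in advance, as part of the random code. Each of the $gn'$ virtual slots requests the cell of its matrix $\bH_\circ(\gamma)$. Use $n=\lceil(1+\eta)gn'\rceil$ physical slots. At time $t$, the transmitters send the first unsent virtual slot that requests the cell of $\bH(t)$, and stay silent if there is none.

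Each $\bH_\circ(\gamma)$ has the fading distribution, so by the law of large numbers all requests are served with probability tending to one. Given the sequence of cells, the served slots have exactly the distribution of the virtual channel. The eavesdropper's physical view can be simulated from its virtual view by drawing the sequence of cells and the idle slots independently of the messages. So the leakage does not increase. Fix a realization of the codebooks and of the $\Xi$'s with small error probability and leakage. Letting $n'\to\infty$, then $P\to\infty$, and then $\eta\to0$ proves the lemma.

\section{Proof of Lemma \ref{lem:rank}}\label{app:rank}
Rado's theorem \cite{Rado} states that, for subspaces $U_1,\dots,U_r$ of a vector space, the largest dimension spanned by vectors $u_j\in U_j$ is $\min_{I\subseteq\{1,\dots,r\}}\bigl(\dim\sum_{j\in I}U_j+r-|I|\bigr)$. Apply it in the dual of $V$, with $\kappa$ copies of the space of functionals of $v(\gamma)$ for each $\gamma$. The largest possible rank is
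\begin{align}
\min_{\Gamma'\subseteq\Gamma}\bigl(\dim V|_{\Gamma'}+\kappa(|\Gamma|-|\Gamma'|)\bigr), \label{eq:rado}
\end{align}
where $V|_{\Gamma'}$ is the restriction of $V$ to the slots in $\Gamma'$. This rank is attained outside the zero set of a nonzero polynomial.

Choose a basis of the dual of $V$ consisting of coordinate functionals. On average, a translate of $\Gamma'$ contains a fraction $|\Gamma'|/|\Gamma|$ of them. Translation invariance then gives $\dim V|_{\Gamma'}\ge\frac{|\Gamma'|}{|\Gamma|}\dim V$. So every term in \eqref{eq:rado} is at least a convex combination of $\dim V$ and $\kappa|\Gamma|$. The reverse bound on the rank is trivial.

\section{Proof of Lemma \ref{lem:coord}}\label{app:coord}
Let $\pi$ be the smooth map $(\bT_0,\dots,\bT_L,\tilde\bH)\mapsto(\bT_0\tilde\bH_i\bT_i^{-1})_i$. By Lemma~\ref{lem:polytope}, its image contains almost every matrix. We claim that a Borel set $\mathcal N$ is null whenever $\pi^{-1}(\mathcal N)$ is null. Indeed, the critical values of $\pi$ are null by Sard's theorem. Near a regular point, $\pi$ is a coordinate projection in suitable charts, and Fubini's theorem applies.

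Let $\nu$ be a probability measure with a positive density on the domain of $\pi$. By the claim, the fading distribution has a density $f$ with respect to $\pi_*\nu$. Then $(f\circ\pi)\nu$ is the required distribution.

For the rank statement, fix $u$ and $S$. Let $\mathcal N$ be the set of $\bH$ with $\cP(\bH)=\cP$ whose unique pattern of type $\beta^u$ has a rank deficient $\Phi_S$. Let $\pi_u$ be the map defined as above for the chain consisting of $\beta^u$ alone. For that chain, $\Phi_S(\cR^u)$ is an unconstrained block of $\tilde\bH$. By uniqueness of the pattern, this block is rank deficient at every point of $\pi_u^{-1}(\mathcal N)$. So this preimage is null, and $\mathcal N$ is null by the claim.

It follows that $\Phi_S(\cR^u)$ has full rank almost surely under the distribution constructed for the whole chain. Hence one of its maximal minors is a nonzero polynomial on $\mathcal H$, and the rank is full almost everywhere.

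\section{Proof of Lemma \ref{lem:trunc}}\label{app:trunc}
We condition on $\Omega$ throughout and average at the end. Let $\Theta=\qX^{[(\ell,\dots,\ell)]}$. This integer vector has second moment $O(n)$, so $H(\Theta|\Omega)=O(n)$. For $a\in\{0,\dots,\ell\}^n$ and $u\in(\ZZ^M)^n$, define
\begin{align}
w(a,u)=\Pr\bigl[\|\qX^{[a]}-u\|_\infty\le1\bigr].
\end{align}
When $\qX=x$, let $A$ be the first value of $a$, in a fixed order, that maximizes $2^{-K|a|}w(a,x^{[a]})$. Since $\sum_{a,u}w(a,u)=(3^M(\ell+1))^n$, nonnegativity of relative entropy gives
\begin{align}
-\EE\log w(U)\ge H(U)-n\log\bigl(3^M(\ell+1)\bigr). \label{eq:gibbs}
\end{align}

Assume first that the density of $\bG(t)$ is bounded. Take two input sequences $x$ and $x'$ with the same value of $\Theta$. Let $a(t)$ be the least nonnegative integer such that $\|x(t)-x'(t)\|_\infty<2^{a(t)}$. Then $a(t)\le\ell$ and $\|x^{[a]}-x'^{[a]}\|_\infty\le1$.

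If $a(t)\ge1$, some coordinate of $x(t)-x'(t)$ has magnitude at least $2^{a(t)-1}$. Fix all the other columns of $\bG(t)$. Equality of the outputs in slot $t$ then confines each of the $K$ entries of the corresponding column to an interval of length at most $2^{2-a(t)}$. The density and its support are bounded, and the slots are independent. So, for a constant $C\ge1$,
\begin{align}
\Pr\bigl[\lfloor\bG(t)x(t)\rfloor=\lfloor\bG(t)x'(t)\rfloor\text{ for all }t\bigr]\le C^n2^{-K|a|}.
\end{align}

Let $\qX'$ be an independent copy of $\qX$, and let $(\qZ',\Theta')$ be computed from it with the same $\bG^n$. Group the values of $\qX'$ according to $a$. By the choice of $A$,
\begin{align}
\Pr[(\qZ',\Theta')=(\qZ,\Theta)\mid\qX]\le C^n\sum_a2^{-K|a|}w(a,\qX^{[a]})\le(C(\ell+1))^n\,2^{-K|A|}w(U).
\end{align}
Jensen's inequality and \eqref{eq:gibbs} now give
\begin{align}
H(\qZ,\Theta|\bG^n)&=-\EE\log\Pr[(\qZ',\Theta')=(\qZ,\Theta)\mid\qX,\bG^n]\nonumber\\
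&\ge-\EE\log\Pr[(\qZ',\Theta')=(\qZ,\Theta)\mid\qX]\nonumber\\
&\ge H(U)+K\EE|A|-n\log\bigl(3^MC(\ell+1)^2\bigr). \label{eq:collision}
\end{align}
Removing $\Theta$ costs $O(n)$, which proves the lemma for bounded densities.

For a general density $f$, fix $0<\epsilon<1/2$ and choose $F$ with $\Pr[f(\bG(t))>F]\le\epsilon$. Whenever $f(\bG(t))>F$, replace $\bG(t)$ by an independent sample conditioned on $f\le F$. The resulting matrices $\bG_*(t)$ are i.i.d.\ with density at most $2F$. So \eqref{eq:collision} holds for their outputs $\qZ_*$, with the same $A$ and a constant depending on $\epsilon$. Given $\Theta$ and the matrices, a replaced output takes at most $2^{K\ell+O(1)}$ values. Therefore,
\begin{align}
H(\qZ_*,\Theta|\bG_*^n)=H(\qZ_*,\Theta|\bG_*^n,\bG^n)\le H(\qZ|\bG^n)+H(\Theta)+\epsilon n(K\ell+O(1)).
\end{align}
The total error per slot is at most $\epsilon K\ell+2\log(\ell+1)+C_\epsilon$. Since $\epsilon$ is arbitrary, the error is $o(\ell)$.

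\section{Proof of Lemma \ref{lem:sumset}}\label{app:sumset}
Write $H[\,\cdot\,|\,\cdot\,]$ for entropy with all arguments replaced by their floors. Constants may depend on $\bH$. If a vector $\mathbf v'$ is within a bounded distance of a function of $\lfloor\mathbf v\rfloor$, then $H[\mathbf v'|\mathbf v]=O(1)$. Consequently, invertible changes of basis in the spaces $\RR^{M_i}$ and $\RR^N$ change the entropies, and the required value of $a$, by only $O(1)$.

We use induction on $M+N$, allowing $N=0$ and discarding transmitters with $M_i=0$. The case $L=0$ is trivial. For $L=1$, we have $H[\bX]\le H[\bH\bX]+a\dim\ker\bH+O(1)$. Multiply by $c_1$ and use $\phi_{\bH}(c)\ge c_1\dim\ker\bH$.

Let $L\ge2$. For any reals $h_i$ and any $a\ge0$, the linear function $\sum_ic_ih_i-az$ attains its maximum over the polyhedron $\{(c,z):c\in[0,1]^L,\ z\ge\phi_{\bH}(c)\}$ at a vertex. It therefore suffices to prove the inequality for the finitely many $c$ that occur at vertices. Fix such a $c$.

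A pattern $\cR=(Q_1,\dots,Q_L;B)$ defines a restricted channel $\bH'$, with maps $Q_i\to B$, and a quotient channel $\bH''$, with maps $\RR^{M_i}/Q_i\to\RR^N/B$. Put $\theta=\sum_ic_i\dim Q_i-\dim B$. Patterns of $\bH'$ and of $\bH''$ correspond to patterns of $\bH$ contained in $\cR$ and containing $\cR$, respectively. So $\phi_{\bH'}(c)\le\phi_{\bH}(c)$ and $\theta+\phi_{\bH''}(c)\le\phi_{\bH}(c)$. We claim that some pattern, neither zero nor the whole space, satisfies
\begin{align}
\phi_{\bH'}(c)+\phi_{\bH''}(c)\le\phi_{\bH}(c). \label{eq:split}
\end{align}
It is enough to have $\phi_{\bH''}(c)=0$ or $\phi_{\bH'}(c)=\theta$. There are three cases.
\begin{itemize}
\item If some $c_i=0$, take $Q_i=0$, and let $B$ and all the other $Q_j$ be the whole spaces. Then $\phi_{\bH''}(c)=0$.
\item If some $c_i=1$, take $Q_i=\RR^{M_i}$, $B=\im\bH_i$, and all the other $Q_j$ zero. Then $\phi_{\bH'}(c)=\dim\ker\bH_i=\theta$.
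\item Otherwise, at least $L+1\ge3$ distinct types attain $\phi_{\bH}(c)$, because $c$ comes from a vertex. One of them is neither zero nor full. For a pattern of that type, $\phi_{\bH''}(c)=0$.
\end{itemize}

In bases adapted to this pattern, write $\bX_i=(\bX_i',\bX_i'')$ and $\bH\bX=(\bH'\bX'+\mathbf E\bX'',\ \bH''\bX'')$. The chain rule gives
\begin{align}
H[\bX_i|\bX_{-i}]&\le H[\bX_i''|\bX_{-i}'']+H[\bX_i'|\bX_{-i}',\bX''],\\
H[\bH\bX]&\ge H[\bH''\bX'']+H[\bH'\bX'|\bX'']-O(1).
\end{align}
Apply the induction hypothesis to $\bH''$, and also to $\bH'$ conditionally on each value of $\lfloor\bX''\rfloor$. Adding the two inequalities and using \eqref{eq:split} completes the proof.

\section{Proofs of Corollaries \ref{cor:two} and \ref{cor:sym}}\label{app:cor}
\emph{Corollary \ref{cor:two}.} For almost every $\bH$, the kernels of $\bH_i$ and $\bH$ have dimensions $k_i=(M_i-N)^+$ and $k=(M-N)^+$. Hence every type satisfies
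\begin{align}
0\le q_i\le M_i,\quad0\le b\le N,\quad q_i-b\le k_i,\quad q_1+q_2-b\le k. \label{eq:two}
\end{align}
Conversely, take an integer solution. The images of $\bH_1$ and $\bH_2$ meet in a space of dimension $k_0=k-k_1-k_2$. Fill each $Q_i$ first from $\ker\bH_i$, then from the preimages of a common flag of this intersection, and then arbitrarily. With $q_i'=(q_i-k_i)^+$, the received jamming has dimension $\max(q_1',q_2',q_1'+q_2'-k_0)\le b$. So every integer solution is a type.

In the variables $(q_1,-b,q_2)$, each constraint in \eqref{eq:two} involves a sum of consecutive variables. The system is therefore totally unimodular, and it describes $\cP$.

In \eqref{eq:region} it is best to take $b=N-d_1-d_2$. The upper bounds on $q_i$ then combine into
\begin{align}
q_i\le M_i-\max\{d_i,\ d_1+d_2-(N-M_i)^+\},
\end{align}
and these imply the last constraint in \eqref{eq:two}. Requiring $b\ge0$, $q_i\ge0$ and $q_1+q_2\ge K$ gives the corollary.

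\medskip
\emph{Corollary \ref{cor:sym}.} Project $\cP$ to the plane by $(q;b)\mapsto(\bar q,b)$, where $\bar q=\frac1L\sum_iq_i$. Call the lower right boundary of the image, from $(0,0)$ to $(M_0,N)$, the \emph{profile}. The \emph{ratio} of a segment is its increment in $\bar q$ divided by its increment in $b$. Since the $q_i$ can be decreased within $\cP$, Theorem~\ref{theo:main} gives $d_s=\min(LM_0-K,N-b_*)$, where $b_*$ is the least $b$ on the profile at $\bar q=K/L$.

It therefore suffices to show that the profile consists of a segment of ratio $x^+$ followed by one of ratio $x^-$, these being a single segment if $M_0/N\in\cX$. We use induction on $M_0+N$. If $M_0\ge N$, the ratios are $\infty$ and $1$. If $LM_0\le N$, then $\bH$ is injective and the ratios are $1/L$ and $0$. In either case one segment is absent when equality holds, and the claim is true.

Suppose next that $LM_0^2+N^2\le LM_0N$, so that $M_0/N\in\cX$. Assume that the profile has a vertex with $u=\bar q/M_0>v=b/N$. Its preimage is a face of $\cP$ invariant under permutations of the transmitters. The least vertex of that face is thus $\beta=(\bar q,\dots,\bar q;b)$. With $\alpha=(M_0,\dots,M_0;N)$, \eqref{eq:schofield} gives
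\begin{align}
0\le\langle\beta,\alpha-\beta\rangle&=LM_0^2u(1-u)+N^2v(1-v)-LM_0Nu(1-v)\nonumber\\
&<(LM_0^2+N^2-LM_0N)\,u(1-v)\le0,
\end{align}
a contradiction. So the profile is a single segment.

In the remaining cases, $M_0<N<LM_0$, and either $2M_0>N$ or $2N>LM_0$. We reduce $M_0+N$ by one of two standard operations, known in frame theory as the spatial and Naimark complements \cite{CFMWZ}. Both preserve statements that hold almost everywhere.

If $2M_0>N$, replace each $A_i=\im\bH_i$ by $A_i^\perp$. The identity
\begin{align}
\dim(A_i^\perp\cap B^\perp)=N-M_0-\dim B+\dim(A_i\cap B)
\end{align}
shows that $(\bar q,b)\mapsto(N-M_0-b+\bar q,\ N-b)$ carries the profile of $(M_0,N)$ to that of $(N-M_0,N)$. It reverses the order of the segments and sends a ratio $x$ to $1-x$.

If $2N>LM_0$, let $N'=LM_0-N$, and let $\bH'$ be an $N'\times LM_0$ matrix with row space $\ker\bH$. For $Q=\bigoplus_iQ_i$, we have
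\begin{align}
\dim\bH'Q^\perp=N'-\dim Q+\dim\bH Q.
\end{align}
So $(\bar q,b)\mapsto(M_0-\bar q,\ N'-L\bar q+b)$ carries the profile of $(M_0,N)$ to that of $(M_0,N')$. It reverses the order of the segments and sends $x$ to $x/(Lx-1)$.

These two maps on ratios are decreasing involutions of $[0,1]$ and $[1/L,\infty]$, respectively, and each preserves the part of $\cX$ in its domain. This is immediate for the first. The second exchanges $x_1$ with $\infty$, exchanges $x_{j+1}$ with $1-x_{j-1}$, and preserves the condition $Lx(1-x)\ge1$. The claim follows from the induction hypothesis.
\end{appendices}

\end{document}
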